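# Cancellation of the anomalous diffusion singularity in the quasiparticle density of states in high magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider spin-polarized electrons in the lowest Landau level with Gaussian disorder, and prove bounds on the Fermi-level anomaly of the density of states to first order in the interaction. For white-noise disorder and any integrable interaction, the anomaly grows at most as $\sqrt{\ln(1/T)}$, uniformly in the Fermi energy and the system size. The divergence $T^{-\eta/2}$ predicted at the mobility edge therefore has zero coefficient. For an interaction of finite range the anomaly is bounded, up to a factor weaker than any power of $T$, by the average square root of the local density of states. This gives the inequality $\mu_2\ge\Delta_{1/2}$ between the irrelevance exponent of the interaction and a one-particle multifractal exponent. Multifractality alone thus forces the anomaly to vanish. The power $T^{-\eta/2}$ reappears in tunneling if the Landau level is spin or valley degenerate.

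## 1 Introduction

At the mobility edge of a disorder-broadened Landau level (LL) the eigenstates are multifractal. The two-particle spectral density at fixed wave vector then diverges as $\omega^{-\eta/2}$, with $\eta\approx0.5$ [1]. Herbut and Tešanović [2] argued that a screened interaction transfers this singularity to the quasiparticle density of states (DOS). They found a first-order correction proportional to $T^{-\eta/2}$ and proposed to measure $\eta$ by tunneling. They noted that the direct and exchange terms cancel for a contact interaction, but at finite range they estimated the two terms separately.

Later work indicates that the cancellation is more general. Lee and Wang [3] found numerically that short-range interactions are irrelevant at the transition, and the consequences for transport and tunneling were developed in Refs. [4,5]. Burmistrov et al. [6] observed in the network model that the direct and exchange correlators have equal leading amplitudes. Their difference scales as $\omega^{\mu_2/2}$, with $\mu_2=0.62\pm0.05$. In the sigma model $\mu_2$ belongs to a family of exponents related by a Weyl symmetry [7]. At the quantum Hall transition that model is strongly coupled, and the sign of $\mu_2$ has rested on numerics.

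In this paper we prove the cancellation in the microscopic lowest LL problem, with no scaling hypothesis. We then prove an inequality that bounds what remains by a one-particle quantity, so that $\mu_2\ge\Delta_{1/2}$. We also bound the second moment of the interaction matrix element, which is the other numerical input to the stability analysis of Refs. [3,6]. To our knowledge none of these statements has been proved before.

The starting point is that the direct term minus the exchange term is a $2\times2$ determinant of the kind bounded by Minami for the lattice Anderson model [8,9]. His estimate needs independent rank-one perturbations, which white noise does not provide. We show that in the lowest LL it provides them approximately, and even provides a full $2\times2$ Gaussian random matrix, at a cost weaker than any power of $T$.

## 2 Quasiparticle density of states

Consider polarized electrons in the lowest LL on a square torus of side $L$, with $\hbar=k_B=l=1$. The one-particle Hamiltonian is $h=\hat V$, where the hat denotes projection onto the level. The real Gaussian potential $V=L^{-2}\sum_{\mathbf q}V_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ is homogeneous and has zero mean. Its spectrum is bounded and satisfies

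$$\overline{|V_{\mathbf q}|^2}=L^2\Phi(\mathbf q),\qquad \Phi(\mathbf q)\ge e^{-2b|\mathbf q|}. \tag{1}$$

The overline is the disorder average. White noise is the case $\Phi=1$, $b=0$, so that the unit of energy is of the order of the LL width. Remote donors correspond to $b>0$.

The interaction $U(\mathbf r)$ is instantaneous and even, with $\|U\|_1=\int|U|\,d^2r<\infty$. This includes the statically screened Coulomb interaction of Ref. [2]. Throughout,

$$T\le e^{-1},\qquad \lambda=\sqrt{\ln(1/T)},$$

and $C,c$ are positive constants that never depend on $T$, $L$ or the Fermi energy $\mu$.

Let $E_n,\psi_n$ be the eigenvalues and eigenfunctions of $h$, and let $f$ be the Fermi function. To first order in $U$ each level is shifted by its Hartree-Fock self-energy, so the average DOS changes by

$$\delta N(E)=-\partial_E\int K(E,E')f(E')\,dE', \tag{2}$$

$$K(E,E')=\frac1{2L^2}\iint U(\mathbf r-\mathbf r')\;\overline{\sum_{m,n}\delta(E-E_m)\delta(E'-E_n)\,\big|\psi_m(\mathbf r)\psi_n(\mathbf r')-\psi_m(\mathbf r')\psi_n(\mathbf r)\big|^2}. \tag{3}$$

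Integration by parts gives

$$\delta N(E)=\int K\,(-f')\,dE'-\int f\,(\partial_E+\partial_{E'})K\,dE'. \tag{4}$$

The first term is the Fermi-level anomaly. The second is absent when $K$ depends only on $E-E'$, as is assumed in Ref. [2]. A zero-bias measurement averages the anomaly with the weight $-f'$, so we study

$$A(\mu,T)=\iint K(E,E')f'(E)f'(E')\,dE\,dE'. \tag{5}$$

The result of Ref. [2] implies $|A|\propto T^{-\eta/2}$ at the mobility edge.

Define the vector $|\mathbf r\rangle$ by $\langle\mathbf r|\psi\rangle=\psi(\mathbf r)$. Put $\zeta=\mu+iT$ and $P(E)=T/|E-\zeta|^2$, and let

$$\rho(\mathbf r,\mathbf r')=\langle\mathbf r|P(h)|\mathbf r'\rangle,\qquad D(\mathbf r,\mathbf r')=\rho(\mathbf r,\mathbf r)\rho(\mathbf r',\mathbf r')-|\rho(\mathbf r,\mathbf r')|^2. \tag{6}$$

Here $\rho(\mathbf r,\mathbf r)/\pi$ is the local DOS broadened by $T$, and $D\ge0$ is the direct correlator minus the exchange correlator. Expanding $D$ in eigenfunctions and using $-f'\le P$, we find

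$$|A|\le\mathcal D\equiv L^{-2}\iint|U(\mathbf r-\mathbf r')|\;\overline{D(\mathbf r,\mathbf r')}. \tag{7}$$

The same quantity controls the temperature dependence of the complete correction (2), with neither term of eq. 4 dropped. Fix the resolution function $w=-f_T'$, and let $J(T')=\int w\,\delta N\,dE$ be evaluated with occupations at temperature $T'$. Since $|w'|\le P/T$ and $|f_{2T}-f_T|\le3TP$,

$$|J(2T)-J(T)|=\Big|\iint K(E,E')\,w'(E)\,[f_{2T}-f_T](E')\Big|\le3\mathcal D. \tag{8}$$

It remains to bound $\overline D$. Three observations are needed.

The first is that a local operator in the lowest LL is very nearly a potential. It rests on the fact that the density determines the density matrix by analytic continuation [10]. The projection $e_{\mathbf q}$ of $e^{i\mathbf q\cdot\mathbf r}$ equals $e^{-q^2/4}$ times a unitary magnetic translation. For any two states in the level,

$$\psi^*(\mathbf x)\chi(\mathbf x)=L^{-2}\sum_{\mathbf q}e^{-i\mathbf q\cdot\mathbf x}\langle\psi|e_{\mathbf q}|\chi\rangle .$$

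Each wave function is an entire function of $x_1+ix_2$ times $e^{-x^2/4}$, so both sides are entire in $x_1$ and $x_2$. Let $z,z'$ be the complex coordinates of two points $\mathbf r,\mathbf r'$ at distance $d$. Evaluate the identity at the complex point with $x_1-ix_2=z^*$ and $x_1+ix_2=z'$. There $|\mathrm{Im}\,\mathbf x|=d/2$, and the left side is $\psi^*(\mathbf r)\chi(\mathbf r')$ times a state-independent factor of modulus $e^{d^2/4}$. Hence

$$|\mathbf r\rangle\langle\mathbf r'|=L^{-2}\sum_{\mathbf q}c_{\mathbf q}e_{\mathbf q},\qquad|c_{\mathbf q}|\le e^{qd/2-d^2/4}. \tag{9}$$

Let $F=L^{-2}\sum_{q\le\Lambda}c_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}$, with $\Lambda=2d+6\lambda$. Each omitted term obeys

$$\|c_{\mathbf q}e_{\mathbf q}\|\le e^{-(q-d)^2/4}\le e^{-q^2/16}\le Te^{-q^2/32}.$$

With the norm $\|F\|_*^2=L^{-2}\sum_{\mathbf q}|F_{\mathbf q}|^2/\Phi(\mathbf q)$, we therefore have

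$$\big\|\hat F-|\mathbf r\rangle\langle\mathbf r'|\big\|\le CT,\qquad\|F\|_*\le C\Lambda e^{(b+d/2)\Lambda}. \tag{10}$$

The real and imaginary parts of $F$ approximate the two Hermitian parts of the operator, with the same bounds.

The second observation is that such potentials can be split off from the disorder. Suppose that real functions $F_\alpha$ satisfy $\sum_\alpha\|F_\alpha\|_*^2\le1$. By the Cauchy-Schwarz inequality, $\sum_\alpha(\int F_\alpha u)^2\le\overline{(\int Vu)^2}$ for every real test function $u$. The covariance of $V$ minus $\sum_\alpha F_\alpha\otimes F_\alpha$ is thus nonnegative. It follows that, in distribution,

$$V=V'+\sum_\alpha t_\alpha F_\alpha, \tag{11}$$

where the $t_\alpha$ are standard normal variables, independent of each other and of the Gaussian field $V'$.

The third observation is that errors of order $T$ are harmless. Let $R$ be Hermitian with $\|R\|\le\kappa T$. For any vector $u$, both $\|(h-\zeta)u\|$ and $\|(h+R-\zeta)u\|$ are at least $T\|u\|$, so they differ by at most a factor $1+\kappa$. Inverting the corresponding operator inequalities gives $(1+\kappa)^{-2}P(h)\le P(h+R)\le(1+\kappa)^2P(h)$. Consequently

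$$(1+\kappa)^{-4}D[h]\le D[h+R]\le(1+\kappa)^4D[h]. \tag{12}$$

We now bound $\overline D$ for arbitrary $\mathbf r,\mathbf r'$. As in Ref. [11], the idea is to remove one site and then average twice. We may assume that $|\mathbf r\rangle$ and $|\mathbf r'\rangle$ are linearly independent, since otherwise $D=0$.

Take for $F_1$ a multiple of the function in eq. 10 that approximates $|\mathbf r\rangle\langle\mathbf r|$. Take for $F_2$ a multiple of the periodized Gaussian $\Theta(\mathbf x)=\sum_{\mathbf n}e^{-|\mathbf x-\mathbf r'-L\mathbf n|^2/2}$, which has $\|\Theta\|_*\le C$. The mean value inequality for entire functions gives $\hat\Theta\ge\pi|\mathbf r'\rangle\langle\mathbf r'|$. By eq. 11,

$$h=\tilde h+R,\qquad\tilde h=h'+s_1t_1|\mathbf r\rangle\langle\mathbf r|+s_2t_2\hat\Theta,\qquad\|R\|\le CT|t_1|, \tag{13}$$

with $s_1^{-1}=C\lambda e^{6b\lambda}$ and $s_2^{-1}=C$.

Let $G=(\tilde h-\zeta)^{-1}$ and $g_{11}=\langle\mathbf r|G|\mathbf r\rangle$. Since $P(\tilde h)=TG^\dagger G$, the determinant $D[\tilde h]$ is a Gram determinant:

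$$D[\tilde h]=\mathrm{Im}\,g_{11}\cdot\min_{\gamma\in\mathbb C}\,T\,\big\|G(|\mathbf r'\rangle-\gamma|\mathbf r\rangle)\big\|^2 .$$

Let $Q$ project on the orthogonal complement of $|\mathbf r\rangle$, and let $G_Q$ be the resolvent of $Q\tilde hQ$ on that subspace. The vector $\chi=G_QQ|\mathbf r'\rangle$ satisfies $(\tilde h-\zeta)\chi=|\mathbf r'\rangle-\gamma|\mathbf r\rangle$ for some $\gamma$. Therefore

$$D[\tilde h]\le Y\,\mathrm{Im}\,g_{11},\qquad Y=T\|\chi\|^2=\mathrm{Im}\langle\mathbf r'|QG_QQ|\mathbf r'\rangle. \tag{14}$$

The factor $Y$ does not depend on $t_1$. Also $g_{11}=(s_1t_1-v)^{-1}$, where $v$ is independent of $t_1$ and $\mathrm{Im}\,v>0$. Hence $\int\mathrm{Im}\,g_{11}\,dt_1=\pi/s_1$.

The integral over $t_2$ is the usual spectral average [12]. The operator $\Theta_Q=Q\hat\Theta Q$ is strictly positive on the range of $Q$, and $y=\Theta_Q^{-1/2}Q|\mathbf r'\rangle$ has $\|y\|^2\le1/\pi$. Then

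$$Y=\mathrm{Im}\langle y|(s_2t_2+\Omega)^{-1}|y\rangle,\qquad\Omega=\Theta_Q^{-1/2}(Qh'Q-\zeta)\Theta_Q^{-1/2}.$$

Because $\mathrm{Im}\,\Omega<0$, closing the contour in the lower half-plane gives $\int Y\,dt_2=\pi\|y\|^2/s_2\le1/s_2$.

Eq. 12 contributes a factor $(1+C|t_1|)^4$, whose product with the Gaussian density is bounded. We conclude that for all $\mu$, $L$, $\mathbf r$ and $\mathbf r'$,

$$\boxed{\;\overline{D(\mathbf r,\mathbf r')}\le C\lambda e^{6b\lambda},\qquad|A|\le\mathcal D\le C\|U\|_1\,\lambda e^{6b\lambda}.\;} \tag{15}$$

This is our first result. For white noise the anomaly is at most $C\|U\|_1\sqrt{\ln(1/T)}$, and for any $b$ it is smaller than every inverse power of $T$. The direct and exchange correlators may each diverge as $T^{-\eta/2}$, but then their ratio tends to one. The coefficient of the power law in Ref. [2] must vanish.

To show that the remainder is small, we randomize the off-diagonal elements as well. Apply eqs. 10 and 11 to the four Hermitian operators built from $|\mathbf r\rangle$ and $|\mathbf r'\rangle$. Writing $k=(|\mathbf r\rangle,|\mathbf r'\rangle)$ for the two-column matrix, we obtain

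$$h=\tilde h+R,\qquad\tilde h=h'+s\,kXk^\dagger,\qquad X=\begin{pmatrix}t_1&t_3+it_4\\t_3-it_4&t_2\end{pmatrix}, \tag{16}$$

where $\|R\|\le CT|t|$ and

$$1\le s^{-1}\le\exp[C(1+d)(d+\lambda)]. \tag{17}$$

Wegner and Minami estimates under Gaussian matrix perturbations were studied in Ref. [13]. Here we need a second moment and a comparison with a fractional moment.

Fix $h'$. The matrix $g_0=k^\dagger(h'-\zeta)^{-1}k$ has a positive definite imaginary part, and so does $Z=-(sg_0)^{-1}$. Put $B=\mathrm{Im}\,Z$. The resolvent identity gives $k^\dagger(\tilde h-\zeta)^{-1}k=s^{-1}(X-Z)^{-1}$. The imaginary part of $(X-Z)^{-1}$ is $(X-Z)^{-1}B(X-Z^\dagger)^{-1}$, and thus

$$W(t)\equiv s^2D[\tilde h]=\frac{\det B}{|p(t)|^2},\qquad p(t)=\det(X-Z). \tag{18}$$

Up to normalization, $W^2$ is Hua's Poisson kernel for the matrix upper half-plane [14]. Substitute $X=\mathrm{Re}\,Z+B^{1/2}X'B^{1/2}$, which has Jacobian $(\det B)^2$, and pass to the eigenvalues $\xi_1,\xi_2$ of $X'$. This gives

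$$\int W^2\,d^4t=\int\frac{d^4t'}{\det(1+X'^2)^2}=C\iint\frac{(\xi_1-\xi_2)^2\,d\xi_1d\xi_2}{(1+\xi_1^2)^2(1+\xi_2^2)^2}<\infty. \tag{19}$$

The value does not depend on $Z$. Together with eq. 12 this shows that $\overline{D^2}\le Cs^{-4}$.

Next consider a low moment of $W$, in the spirit of Ref. [15]. Put $\sigma=4/5$. For any fixed $j$ and any complex $\alpha,\beta$,

$$\int|\alpha t+\beta|^{-\sigma}(1+|t|)^je^{-t^2/2}\,dt\le C(|\alpha|+|\beta|)^{-\sigma}. \tag{20}$$

Indeed, the weighted integral of $|t+t_0|^{-\sigma}$ is bounded uniformly in $t_0$. For $|t_0|>1$, splitting it at $|t|=|t_0|/2$ improves the bound to $C|t_0|^{-\sigma}$. By iteration, eq. 20 extends to any polynomial that is affine in each variable separately, with the largest modulus of its coefficients on the right side.

Now, with $\tau=t_3+it_4$,

$$p=t_1t_2-Z_{22}t_1-Z_{11}t_2+\ell-|\tau|^2,\qquad\ell=\det Z+Z_{21}\tau+Z_{12}\tau^* .$$

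Let $d\nu=(1+|t|)^4e^{-|t|^2/2}d^4t$ and $\|p\|=1+|\det Z|+\sum_{ij}|Z_{ij}|$. Integrating $|p|^{-\sigma}$ over $t_1$ and $t_2$ gives, apart from the remaining weight, at most

$$C\big(1+|Z_{11}|+|Z_{22}|+\big|\ell-|\tau|^2\big|\big)^{-\sigma}\le C(1+|\tau|^2)^\sigma\min\big\{(1+|Z_{11}|+|Z_{22}|)^{-\sigma},\,|\ell|^{-\sigma}\big\}.$$

Since $\ell$ is affine in $t_3$ and $t_4$, eq. 20 applies again and gives $\int|p|^{-\sigma}d\nu\le C\|p\|^{-\sigma}$. In terms of $m=\det B/\|p\|^2$, this reads $\int W^{2/5}d\nu\le Cm^{2/5}$. Hölder's inequality and eq. 19 then yield

$$\int W\,d\nu\le\Big(\int W^2d\nu\Big)^{3/8}\Big(\int W^{2/5}d\nu\Big)^{5/8}\le Cm^{1/4}. \tag{21}$$

On the ball $|t|\le1$ we have $|p|\le C\|p\|$. By eq. 12, $s^2D[h]\ge cm$ there, and this ball has a fixed positive probability. Denoting the average over $t$ by $\mathbb E_t$, we obtain

$$\mathbb E_tD[h]\le Cs^{-2}m^{1/4}\le Cs^{-3/2}\,\mathbb E_tD[h]^{1/4}.$$

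Finally, $D^{1/4}\le[\rho(\mathbf r,\mathbf r)\rho(\mathbf r',\mathbf r')]^{1/4}$. Averaging over $h'$,

$$\overline{D(\mathbf r,\mathbf r')}\le Cs^{-3/2}\Big[\,\overline{\rho(\mathbf r,\mathbf r)^{1/2}}+\overline{\rho(\mathbf r',\mathbf r')^{1/2}}\,\Big]. \tag{22}$$

Define $M(\mu,T)=L^{-2}\int\overline{\rho(\mathbf r,\mathbf r)^{1/2}}\,d^2r$. If $U$ vanishes beyond a range $a$, eqs. 17, 19 and 22 give our second result:

$$\boxed{\;|A|\le\mathcal D\le\|U\|_1\,e^{C\lambda}\,M(\mu,T),\qquad\overline{D(\mathbf r,\mathbf r')^2}\le e^{C\lambda}\quad(d\le a).\;} \tag{23}$$

Here $C$ depends only on $a$ and $b$, and $e^{C\lambda}$ grows more slowly than any power of $1/T$.

Eqs. 15 and 23 involve no assumption about the critical point. To translate them into exponents, take $L\to\infty$ at the mobility edge, where the relevant length is $L_T\propto T^{-1/2}$. The exponents are defined by $\overline{\rho^{\,q}}\sim L_T^{-\Delta_q}$ and, at fixed $d$, $\overline D\sim L_T^{-\mu_2}$. Then

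$$\mu_2\ge\Delta_{1/2}. \tag{24}$$

The renormalization group dimension of a short-range interaction is $-\mu_2$ [3,6]. Its irrelevance is therefore a consequence of multifractality, $\Delta_{1/2}>0$, whatever the precise spectrum may be. Network model numerics [16] and the parabolic law [17] both give $\Delta_{1/2}\approx0.06$. Within the sigma model, eq. 24 also follows from the Weyl symmetry of Ref. [7] and the convexity of moments. That observation guided our proof, though we have not found it stated.

The second bound in eq. 23 concerns the next order of perturbation theory. The four-eigenfunction correlator that governs it scales as $L_T^{-\alpha}$ at fixed separations [3,6]. By the Cauchy-Schwarz inequality it is at most a constant times $\overline{D(\mathbf r_1,\mathbf r_2)D(\mathbf r_3,\mathbf r_4)}$. Hence $\alpha\ge0$, and the operator generated at second order, of dimension $-(2+\alpha)$, is irrelevant. This bound is expected to be sharp: numerics give $\alpha=-0.05\pm0.1$ [6], and the Weyl symmetry gives zero [7].

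The screened Coulomb interaction has an $r^{-3}$ tail. It is covered by eq. 15 but not by eq. 23, and the two estimates can be combined. Take white noise and suppose that $M\le CT^\delta$ for some $\delta>0$. For $d\le\epsilon\lambda$ with $\epsilon\le1$, eq. 17 gives $s^{-3/2}\le e^{C\lambda}T^{-C\epsilon}$. If $\epsilon$ is small enough, these pairs contribute a positive power of $T$. The remaining pairs contribute at most

$$C\lambda\int_{r>\epsilon\lambda}|U|\,d^2r .$$

The anomaly therefore stays bounded for the screened Coulomb interaction, and tends to zero for any $U=o(r^{-3})$.

These results have definite limits. We have not proved that $\Delta_{1/2}>0$, and eq. 24 lies well below the numerical value of $\mu_2$. Potentials whose spectrum decays like a Gaussian violate eq. 1. The bounds on the DOS are of first order in an instantaneous, integrable interaction. They do not address the retarded part of Coulomb screening [5,18], or the Coulomb gap found for the unscreened interaction [19].

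## 3 Tunneling

Consider two equivalent layers with independent disorder, coupled by local tunneling. The zero-bias conductance is proportional to $\int N(E)^2(-f')\,dE$. To first order, its anomalous part is proportional to

$$2\iint N_0(E)\,K(E,E')\,f'(E)f'(E')\,dE\,dE', \tag{25}$$

where $N_0$ is the noninteracting DOS. The spectral average used after eq. 14, taken without the projector $Q$, shows that $N_0\le C$. Expression 25 is thus at most $C\mathcal D$ in magnitude, and eqs. 15 and 23 apply to it.

In polarized layers, therefore, the first-order divergence behind the proposed anomaly near $10\,$mK [2] is absent. For a repulsive interaction of finite range, expression 25 is nonnegative. At a multifractal critical point it vanishes at least as fast as $T^{\Delta_{1/2}/2}$, up to the factor $e^{C\lambda}$. This supports the finite zero-bias DOS found for short-range interactions in Ref. [5].

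The same bound shows where $\eta$ can be observed. Let the level have $n_s$ degenerate spin or valley components, which share the disorder and the interaction. The direct term is then multiplied by $n_s$, while the exchange term is unchanged. Since $K=K_{dir}-K_{exc}$, the kernel per component becomes

$$n_sK_{dir}-K_{exc}=(n_s-1)K_{exc}+n_sK .$$

The exchange kernel is $K_{exc}=L^{-2}\sum_{\mathbf q}U(\mathbf q)S(E,E',\mathbf q)$, where $S$ is the two-particle spectral density of Refs. [1,2]. For white noise, eq. 15 gives

$$A_{n_s}=(n_s-1)\iint f'(E)f'(E')\;L^{-2}\sum_{\mathbf q}U(\mathbf q)\,S(E,E',\mathbf q)\;dE\,dE'+O\big(\sqrt{\ln(1/T)}\big). \tag{26}$$

With the scaling form of Ref. [1], the first term grows as $T^{-\eta/2}$. Eq. 26 fixes its amplitude entirely in terms of $S$, with no separate parameter for the direct term. For the screened Coulomb interaction it is an enhancement of the conductance. Observing it requires a splitting between the components that is small compared with $T$, and a temperature high enough that the correction is still perturbative.

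## 4 Conclusion

We have proved that, for polarized electrons in the lowest Landau level, the direct and exchange singularities in the first-order density of states cancel for every integrable interaction. With white-noise disorder the remainder is at most of order $\sqrt{\ln(1/T)}$ at any Fermi energy. For finite range it is controlled by a fractional moment of the local density of states, which gives $\mu_2\ge\Delta_{1/2}$. The exponent that enters at second order obeys $\alpha\ge0$. The multifractality responsible for anomalous diffusion thus suppresses this interaction correction in a polarized layer. The divergence with power $\eta/2$ survives in a degenerate level, with the coefficient given by eq. 26.
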